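\documentclass{article}

\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{propo}[lem]{Proposition}
\newtheorem{rema}[lem]{Remark}
\newenvironment{proof}{\paragraph*{Proof}}{\hfill$\Box$\par\medskip}

\newcommand\GL{{\mathrm{GL}}}
\newcommand\SL{{\mathrm{SL}}}
\newcommand\Ig{{\mathrm{Ig}}}
\newcommand\ns{{\mathrm{ns}}}
\newcommand\spl{{\mathrm{s}}}
\newcommand\F{{\mathbb F}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\Zur{\Z_p^{\mathrm{ur}}}
\newcommand\cP{{\cal P}}
\newcommand\cX{{\cal X}}
\newcommand\cY{{\cal Y}}
\newcommand\Mbar{\overline{\cal M}}
\newcommand\Dbar{\overline{D}}

\title{Semistable models of modular curves in prime level,\\ by a count of Euler characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

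\begin{abstract}
Edixhoven and Parent have determined semistable models at $p$ for the modular curves attached to the Cartan subgroups of $\GL_2(\F_p)$, to their normalizers, and to the exceptional subgroups. We give a short proof of their theorems, including the base ring, the components and the thicknesses, which uses no integral moduli theory in level~$p$. We normalize a blow-up of a modular curve of level prime to $p$, and compute only at the generic points of the special fibre. One comparison of Euler characteristics then shows that the model is semistable.

\medskip

AMS 2020 Mathematics Subject Classification 11G18 (primary), 11G20, 14G35 (secondary).
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p>3$. Since Deligne and Rapoport~\cite{DR}, one pictures $X_0(p)$ modulo $p$ as two lines crossing at the supersingular points. The corresponding picture for the curve $X_\ns^+(p)$, attached to the normalizer of a non-split Cartan subgroup, is due to Edixhoven and Parent \cite[Theorem~3.5]{EP}. Over the tame extension $W$ of $\Zur$ of degree $(p^2-1)/2$, this curve has a semistable model whose special fibre is a grid: one or two ``vertical'' Igusa curves are crossed by one ``horizontal'' curve for each supersingular $j$-invariant. Edixhoven and Parent give equations for the horizontal curves and the thickness of every double point, and they treat the other Cartan curves and the exceptional curves as well. Their model is the starting point for the local heights used in recent work on rational points~\cite{BMV}.

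The proof in \cite{EP}, like Edixhoven's earlier treatment of $X_0(p^2)$ in~\cite{E90}, rests on the Katz--Mazur theory of Drinfeld level structures. It takes from \cite{KM} the regularity of the model in full level $p$, the description of its special fibre, and its local rings at supersingular points. It then blows up, extends the base and normalizes, passes to quotients, and descends to $W$ by computing the action of inertia. The invariants $0$ and $1728$ are handled with explicit universal deformations. Temkin~\cite{Te} has since given a modular meaning to the blown-up Katz--Mazur model. Two other roads lead to the stable reduction in full level. Bouw and Wewers~\cite{BW} use the lifting theory of three point covers with bad reduction. Weinstein~\cite{We16} uses the infinite Lubin--Tate tower, and from his work Helminck~\cite{He} has derived toric ranks and component groups in all levels.

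The proof below needs none of these theories. We blow up the {\em base} of the covering, which is a smooth curve of level prime to $p$; for $X_\ns^+(p)$ it is just the $\lambda$-line. Then we normalize in the field generated by the abscissae of the $p$-torsion points (Figure~\ref{fig}). We compute no local ring at a closed point of this normalization. At the generic points of its special fibre, the reduction of the $p$-torsion points is easy to see, and it gives an upper bound for an Euler characteristic. The Hurwitz formula on the generic fibre gives the same number as a lower bound, which leaves room for no singularities other than the expected double points. Their thickness is read off from that of their images in the base.

Besides textbook facts on elliptic curves and on quotients of semistable curves, the only input is the theorem of Deuring and Igusa that the Hasse polynomial has $(p-1)/2$ simple roots. The model is built over $W$ from the start, so there is no descent, and no deformation is needed at $j=0$ or $1728$. The outcome is a single statement, Theorem~\ref{general}, for all subgroups of order prime to $p$ containing $-1$. In Sections~\ref{secns}, \ref{secs} and~\ref{secexc} we specialize it to recover the theorems of the corresponding sections of~\cite{EP}, with or without auxiliary level. The one on $X_\ns^+(p)$ is Theorem~\ref{nsplus}.

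Several ideas are borrowed. Exhibiting components and letting the genus certify that nothing is missing is the strategy of Coleman and McMurdy~\cite{CM}, who work with rigid-analytic coverings of $X_0(p^3)$; a cohomological version is used in~\cite{We16}. The covering of the $\lambda$-line, the comb shape of its base and the passage to the $j$-line by $\mathfrak S_3$ appear in~\cite{BW}. The radius of our blow-up is the bound $p/(p+1)$ from the theory of the canonical subgroup~\cite{Ka}, which also defines the tree of~\cite{He}. That the Drinfeld curve shows up at this radius is known in Lubin--Tate theory, see \cite{Yo} and \cite[\S3.2]{We10}. The invariants in Lemma~\ref{cartan} are those of~\cite{EP}, written nearly as in \cite[\S3.2]{BMV}. What we add is the observation that very little information at the generic points already forces the whole model.

As in \cite{EP}, the models are semistable but not always stable, since some rational components can be contracted.

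\section{Semistable model in full level $p$}

We put $k=\overline{\F}_p$ and
\[
m=\frac{p-1}{2},\qquad n=\frac{p^2-1}{2},\qquad W=\Zur[\pi]\quad\text{with}\quad \pi^n=p .
\]
Thus $W$ is the unique totally ramified extension of $\Zur$ of degree $n$, and its fraction field $K$ contains the $p$th roots of unity. A double point of a semistable $W$-curve has {\em thickness} $a$ if its completed local ring is $\widehat W[[x,y]]/(xy-\pi^a)$. The group $G=\SL_2(\F_p)/\{\pm1\}$ has order $pn$, and the stabilizer $G_L$ of a line $L\in\PP^1(\F_p)$ has order $pm$. For a smooth curve $C$ over a field, $\chi(C)$ is the sum, over its geometric components, of $2-2g$ minus the number of punctures.

We use the following general fact, as \cite{EP} does.

\begin{propo}\label{liu}
{\rm (\cite[Proposition~10.3.48]{Liu})} Let a finite group $\Delta$ act faithfully on an integral projective semistable $W$-curve with smooth generic fibre. The quotient is semistable, and smooth points map to smooth points. If a double point $\xi$ of thickness $a$ maps to a double point, the latter has thickness $a\,|\Delta_\xi|$, where $\Delta_\xi$ is the stabilizer of $\xi$.
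\end{propo}

\subsection{The base curve and its blow-up}\label{base}

Let $\cP$ be a representable moduli problem, finite \'etale over $(\mathrm{Ell})_{\Z_p}$. The main example, and the only one needed for the coarse curves, is the Legendre family $y^2=x(x-1)(x-\lambda)$ over $\PP^1\setminus\{0,1,\infty\}$ (see \cite[\S4.6]{KM}). Let $M$ be a connected component of the compactified moduli scheme $\Mbar(\cP)$ over $\Zur$. It is a smooth projective curve with geometrically connected fibres \cite[\S8.6]{KM}, and we write $\chi(M)$ for their common Euler characteristic. Let $E$ be the universal elliptic curve, $c$ the number of cusps of $M_{\overline K}$, and $S>0$ the number of supersingular points of~$M_k$.

We recall three classical facts: the Hasse invariant has simple zeros on $M_k$, the extension $k(M_k)/k(j)$ is separable, and
\begin{equation}\label{deuring}
S=m\,(c-\chi(M)).
\end{equation}
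For the Legendre family, $j$ has degree $6$, one has $c-\chi(M)=1$, and the Hasse polynomial $\sum_i\binom mi^2\lambda^i$ has $m$ distinct roots, different from $0$ and $1$ (\cite[V.4.1 and its proof]{Si}, \cite[\S12.4]{KM}). The general case follows. Indeed, away from the cusps, $M$ and the $\lambda$-line have a common finite \'etale covering, the scheme of isomorphisms between their elliptic curves, and each of the three facts passes up and down such coverings.

Let $s$ be a supersingular point and $\mathfrak m_s$ the maximal ideal of ${\cal O}_{M,s}$. Choose an equation $y^2=x^3+Ax+B$ for $E$ over ${\cal O}_{M,s}$. Take $Z=-x/y$ as parameter of the formal group, so that $x=Z^{-2}(1+\cdots)$, and write $[p](Z)=\sum a_iZ^i$. Modulo $p$ this is a series in $Z^p$, and $t:=a_p$ lifts the Hasse invariant. Hence $\mathfrak m_s=(p,t)$. As the height at $s$ is $2$, we have
\begin{equation}\label{coeffs}
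a_1=p,\qquad a_i\in(p)\ \text{ for } i<p,\qquad a_i\in(p,t)\ \text{ for } i<p^2,\qquad a_{p^2}\text{ is a unit}.
\end{equation}

Let $\cY$ be the blow-up of $M_W$ along the ideals $\mathfrak m_s+(\pi^{pm})=(t,\pi^{pm})$, for all supersingular~$s$. It is semistable, hence normal. Its special fibre consists of $M_k$ and of one line $\Lambda_s$ for each $s$, with coordinate $T=t/\pi^{pm}$. This line meets $M_k$ at $T=\infty$, and the equation $t\cdot T^{-1}=\pi^{pm}$ shows that the thickness there is $pm$.

\subsection{The semistable model}

Let $F$ be the function field of $M_K$. Fix a primitive $p$th root of unity $\zeta_p\in K$, and identify $E[p](\overline F)$ with $\F_p^2$ by a basis with Weil pairing $\zeta_p$. Put
\[
F'=F\bigl(x(P):\ 0\neq P\in E[p]\bigr).
\]
This is a Galois extension of $F$, whose group embeds in $G$ by the rule $g(x(P))=x(gP)$. {\em We define $\cX$ as the normalization of $\cY$ in $F'$.} It is finite over $\cY$.

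\begin{figure}
\begin{center}
\begin{picture}(300,100)(0,0)
\multiput(30,15)(25,0){4}{\line(0,1){80}}
\multiput(15,30)(0,25){3}{\line(1,0){105}}
\put(25,3){$I_L$}
\put(-2,77){$D_s$}
\put(140,55){\vector(1,0){45}}
\put(153,61){$/\,G$}
\put(220,15){\line(0,1){80}}
\multiput(205,30)(0,25){3}{\line(1,0){70}}
\put(213,3){$M_k$}
\put(280,77){$\Lambda_s$}
\end{picture}
\end{center}
\caption{The special fibre of $\cX\to\cY$}
\label{fig}
\end{figure}

Two kinds of curves will appear in $\cX_k$. The {\em Drinfeld curve} $D$ is the smooth plane projective curve with affine equation
\[
\alpha^p\beta-\alpha\beta^p=1 .
\]
The groups $\SL_2(\F_p)$ and $\mu_{p+1}$ act linearly on it, the second one by scalars. In terms of $z=\alpha/\beta$ the equation reads
\begin{equation}\label{kummer}
\beta^{-(p+1)}=z^p-z .
\end{equation}
So $\Dbar:=D/\{\pm1\}$ is a cyclic covering of the $z$-line with group $\mu_{p+1}/\{\pm1\}$. It is totally ramified at its $p+1$ points at infinity, which lie above $\PP^1(\F_p)$, and unramified elsewhere. Its affine part $\Dbar^{\,\circ}$ therefore satisfies
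\begin{equation}\label{chiD}
\chi(\Dbar^{\,\circ})=\tfrac{p+1}{2}\,\bigl(2-(p+1)\bigr)=-n .
\end{equation}

The {\em Igusa curve} $\Mbar(\cP,\Ig(p))$ is the smooth complete curve over $\F_p$ which, above the ordinary locus, classifies the generators of the kernel of the Verschiebung $E^{(p)}\to E$. The group $\F_p^*$ acts by multiplying the generator. We write $\Mbar(\cP,\Ig(p)/C_r)$ for the quotient by its subgroup $C_r$ of order~$r$.

\begin{theo}\label{full}
The curve $\cX$ is semistable over $W$. Its special fibre is the union of smooth vertical components $I_L$, for $L\in\PP^1(\F_p)$, and of smooth horizontal components $D_s$, for $s$ supersingular. Each $I_L$ meets each $D_s$ in one point, of thickness $1$, and there are no other singular points.

Each $D_s$ is $G$-equivariantly isomorphic to $\Dbar$. One has $gI_L=I_{gL}$, and the Frobenius twist $I_L^{(p)}$ is the part of $\Mbar(\cP,\Ig(p)/C_2)_k$ above $M_k$. On it, $G_L$ acts through the character $G_L\to\F_p^*/\{\pm1\}$ given by $\F_p^2/L$.
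\end{theo}

The proof takes the next three paragraphs.

\subsubsection{Drinfeld components}

\begin{lem}\label{horizontal}
The Galois group of $F'/F$ is $G$. A single component $D_s$ of $\cX_k$ lies above $\Lambda_s$, and it has multiplicity $1$. Its normalization is $G$-equivariantly isomorphic to $\Dbar$, and the points above $T=\infty$ are the points at infinity.
\end{lem}

\begin{proof}
Extend the valuation of $\Lambda_s$ to $\overline F$, and complete. Put $\rho=\sqrt\pi$, so that $p=\rho^{p^2-1}$ and $t=\rho^{p^2-p}\,T$. By (\ref{coeffs}), $a_i\rho^i$ is divisible by $\rho^{p^2+1}$ unless $i$ is $1$, $p$ or $p^2$. The series $\rho^{-p^2}[p](\rho Z)$ thus reduces to
\[
f(Z)=Z+TZ^p+uZ^{p^2},\qquad u\in k^* .
\]
The $p^2$ roots of $f$ are simple. By Hensel's lemma they lift to zeros of the series, and these account for all of $E[p]$. As the group law is $Z_1+Z_2+\cdots$, the reduction $\ell(P)$ of $Z(P)/\rho$ defines an isomorphism $\ell$ from $E[p]=\F_p^2$ onto the additive group of roots of $f$.

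Write $\ell(a,b)=a\beta-b\alpha$. Then $\theta=\alpha^p\beta-\alpha\beta^p$ is non-zero, because $\alpha/\beta\notin\F_p$, and
\[
0=\beta^pf(\alpha)-\alpha^pf(\beta)=u\theta^p-\theta .
\]
So $\theta\in k^*$. Moreover $f(\alpha)=0$ expresses $T$ as a Laurent polynomial in $\alpha^2$, so $\alpha$ is transcendental over $k$. After dividing $\ell$ by the constant $\sqrt\theta$, we may therefore identify $k(\alpha,\beta)$ with $k(D)$, and $T$ is then a regular function on $\Dbar^{\,\circ}$. The linear action of $\SL_2(\F_p)$ permutes the roots of $f$, hence fixes~$T$. It follows that every point at infinity is a pole of $T$, and that $[k(\Dbar):k(T)]\geq|G|$.

Now $\pi x(P)\in F'$ reduces to $\ell(P)^{-2}$, up to a constant independent of $P$. So the residue field of $F'$ contains $k(\alpha^2,\alpha\beta,\beta^2)=k(\Dbar)$. Since $[F':F]\leq|G|$, both degrees equal $|G|$, the residue field is $k(\Dbar)$, and the valuation has a single extension to $F'$, with ramification index $1$. Finally $g\in G$ sends $\ell(P)^2$ to $\ell(gP)^2$. This is the linear action on $\Dbar$, because $\ell(P)$ is the determinant of $P$ and $(\alpha,\beta)$.
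\end{proof}

\subsubsection{Vertical components}

Let $I$ be a component of $\cX_k$ above $M_k$. At its generic point, $E$ has good ordinary reduction~$\overline E$. The kernel of reduction on $E[p]$ is therefore a line $L(I)$, whose non-zero points are those for which $x(P)$ has a pole along $I$. Clearly $L(gI)=gL(I)$. We choose $Q\in E[p]$ outside $L(I)$, and denote its reduction by $\overline Q$.

\begin{lem}\label{vertical}
The component $I$ has multiplicity $1$, and its inseparable degree over $M_k$ is $p$.
\end{lem}

\begin{proof}
The product of these two numbers is the order of the inertia group of $I$ in $G$ \cite[I, \S7]{Se}. An element of that group preserves $L(I)$ and fixes $x(\overline Q)$, so it acts on $\F_p^2/L(I)$ by $\pm1$. The product is therefore at most $p$.

On the other hand, the abscissae of the non-zero multiples of $\overline Q$ lie in $k(I)$, so the \'etale isogeny $\overline E\to\overline E/\langle\overline Q\rangle$ is defined over $k(I)$. Its dual is purely inseparable of degree $p$, whence $j=j(\overline E/\langle\overline Q\rangle)^p$ is a $p$th power in $k(I)$. As $k(M_k)/k(j)$ is separable, $k(I)/k(M_k)$ is not.
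\end{proof}

\subsubsection{Euler characteristics, and proof of Theorem~\ref{full}}

Since $\cX$ is normal, the two lemmas show that $\cX_k$ is reduced. Let $\nu\colon N\to\cX_k$ be its normalization. For a closed point $\xi$ of $\cX_k$, let $b_\xi$ be the number of branches and $\delta_\xi$ the length of $(\nu_*{\cal O}_N/{\cal O}_{\cX_k})_\xi$, so that $\delta_\xi\geq b_\xi-1$. Let $\Sigma$ be the set of points above the double points of $\cY_k$, and put $N^\circ=N\setminus\nu^{-1}(\Sigma)$. By flatness $\chi(\cX_K)=2\chi({\cal O}_{\cX_k})=\chi(N)-2\sum_\xi\delta_\xi$, that is,
\begin{equation}\label{defect}
\chi(N^\circ)-\chi(\cX_K)=\sum_{\xi\in\Sigma}(2\delta_\xi-b_\xi)+\sum_{\xi\notin\Sigma}2\delta_\xi .
\end{equation}
By going-down, each $\xi\in\Sigma$ lies on a vertical and on a horizontal component, so $b_\xi\geq2$. Hence $2\delta_\xi-b_\xi\geq b_\xi-2\geq0$. This term vanishes only if $b_\xi=2$ and $\delta_\xi=1$, which means that $\xi$ is an ordinary double point.

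We now bound the left-hand side. The covering $\cX_K\to M_K$ has degree $pn$ and is \'etale outside the cusps. At a cusp, $E$ is at worst a quadratic twist of a Tate curve, so inertia acts on $E[p]$ by unipotent matrices up to sign. Each cusp thus has at least $n$ preimages, and (\ref{deuring}) gives
\[
\chi(\cX_K)\ \geq\ pn\,(\chi(M)-c)+nc\ =\ n\,(\chi(M)-2S).
\]
In the special fibre, Lemma~\ref{vertical} shows that the separable degrees of the vertical components over $M_k$ add up to $|G|/p=n$. Purely inseparable maps do not change $\chi$, and ramification can only lower it. Together with Lemma~\ref{horizontal} and (\ref{chiD}), this gives
\[
\chi(N^\circ)\ \leq\ n\,(\chi(M)-S)-nS\ =\ n\,(\chi(M)-2S).
\]
So every term on the right of (\ref{defect}) is zero. The points of $\Sigma$ are ordinary double points, and $\cX_k$ is smooth elsewhere. In particular $\cX$ is semistable, with smooth components.

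Fix $s$. The points of $\Sigma$ above $s$ are the $p+1$ points at infinity of $D_s$. Each lies on exactly one vertical component, and each vertical component contains one of them, since it maps onto $M_k$. We obtain $G$-equivariant surjections
\[
\{\text{points at infinity of }D_s\}\longrightarrow\{\text{vertical components}\}\xrightarrow{\ I\mapsto L(I)\ }\PP^1(\F_p),
\]
which must be bijections. So each line $L$ labels one component $I_L$, and this component meets $D_s$ once. The intersection point has stabilizer $G_L$, of order $pm$, and its image in $\cY=\cX/G$ has thickness $pm$. By Proposition~\ref{liu}, its own thickness is~$1$.

It remains to recognize $I_L$. By Lemma~\ref{vertical}, the separable closure of $k(M_k)$ in $k(I_L)$ is $k(I_L)^p=k(I_L^{(p)})$, and its degree is $n/(p+1)=m$. It contains $x(\overline Q)^p$, which has the $m$ distinct conjugates $x(a\overline Q)^p$ under $G_L$, for $a\in\F_p^*/\{\pm1\}$. So it is generated by $x(\overline Q)^p$. This is the abscissa of a point of order $p$ on $\overline E^{(p)}$, that is, of a generator of the kernel of the Verschiebung. We have found the Igusa curve, with the stated action. \hfill$\Box$

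\begin{rema}
{\rm For $p=5$ and the Legendre family, $\cX_K$ is $X(10)$, of genus $13$. The special fibre has six vertical lines and two horizontal curves of genus $4$. Its graph has five independent loops, and indeed $4+4+5=13$.}
\end{rema}

\subsection{Quotients and coarse curves}

From now on $\cP$ is either as in Section~\ref{base} or {\em trivial}. In the second case $\Mbar(\cP)$ is the $j$-line, and all moduli spaces are coarse. For a supersingular point $s$ of $\Mbar(\cP)_k$ we put $e(s)=1$ in the first case, and $e(s)=|\mathrm{Aut}(E_s)|/2$ in the second. The latter number is $2$ for $j=1728$, it is $3$ for $j=0$, and $1$ otherwise.

Let $H\subset\GL_2(\F_p)$ be a subgroup of order prime to $p$ containing $-1$. Put $\Gamma=H\cap\SL_2(\F_p)$ and $\overline\Gamma=\Gamma/\{\pm1\}$, and let $r(L)$ be the order of the stabilizer in $\overline\Gamma$ of a point $L$ of $\PP^1$. The Weil pairing cuts $\Mbar(\cP,\Gamma(p))_K$ into $p-1$ curves, which $H$ permutes through the determinant. So $\Mbar(\cP,H)_K=\Mbar(\cP,\Gamma(p))_K/H$ is a disjoint union of $[\F_p^*:\det H]$ {\em pieces}, each of which is the quotient of one of these curves by~$\Gamma$.

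\begin{theo}\label{general}
Each piece of $\Mbar(\cP,H)_K$ has a semistable model over $W$ whose special fibre is the union of the following smooth curves:
\begin{itemize}
\item for each orbit $\Gamma L$ in $\PP^1(\F_p)$, a vertical part isomorphic to $\Mbar(\cP,\Ig(p)/C_{2r(L)})_k$;
\item for each supersingular point $s$, a horizontal component isomorphic to $D/\Gamma\mu_{2e(s)}$.
\end{itemize}
The part indexed by $\Gamma L$ meets the component indexed by $s$ in one point, of thickness $r(L)\,e(s)$, and there are no other singular points. A vertical part has one irreducible component above each component of $\Mbar(\cP)_k$.
\end{theo}

\begin{proof}
Suppose first that $\cP$ is representable. We take the union, over the components $M$, of the curves $\cX/\Delta$ with $\Delta=\overline\Gamma$. They are semistable by Proposition~\ref{liu}. Double points map to double points, since $\Delta$ does not mix vertical and horizontal components. As $|\Delta|$ is prime to $p$, the special fibre is $\cX_k/\Delta$. Its components are thus the quotients of those of $\cX_k$ by their stabilizers, and its thicknesses are the orders of the stabilizers of the points $I_L\cap D_s$. Having order prime to $p$, the stabilizer of $L$ in $\overline\Gamma$ maps isomorphically onto $C_{2r(L)}/\{\pm1\}$. Everything now follows from Theorem~\ref{full}. The Frobenius twist can be dropped because $\Mbar(\cP,\Ig(p)/C_{2r(L)})$ is defined over $\F_p$.

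For trivial $\cP$, let $\cX$ be the model attached to the Legendre family. The Weber functions $h(P)=Ax(P)/B$ do not depend on the equation, and they generate over $K(j)$ the function field of the component of $X(p)_K$ with pairing $\zeta_p$. The field $F'$ is its compositum with $K(\lambda)$. Since $[F':K(\lambda)]=|G|$, we get $\mathrm{Gal}(F'/K(j))=G\times\mathfrak S_3$, where $\mathfrak S_3$ fixes all the $h(P)$. This group permutes the ideals that we blew up, so it acts on $\cX$. We apply the preceding argument to $\Delta=\overline\Gamma\times\mathfrak S_3$, and we only have to describe the action of $\mathfrak S_3$ on the components.

As $\mathfrak S_3$ commutes with $G$, it preserves $I_L$, the only vertical component with stabilizer $G_L$. Its invariants in $k(I_L)^p=k(\lambda,h(\overline Q)^p)$ form the field $k(j,h(\overline Q)^p)$ of the coarse Igusa curve.

It permutes the $D_s$ as it permutes the supersingular values of $\lambda$. The orbits correspond to the supersingular $j$-invariants, and the stabilizer of $s$ has order $e(s)$ \cite[III.1.7]{Si}. This stabilizer acts faithfully on $D_s$. Indeed, if an element of order prime to $p$ acts trivially on $D_s$, its non-trivial eigenspaces in the local ring at the generic point are $\pi$-divisible, hence zero. The stabilizer also fixes the ratios $x(P)/x(P')=h(P)/h(P')$, whose reductions include $z^2$ and $(z+1)^2$. So it fixes $z$, and it acts as the subgroup of order $e(s)$ of the group of the covering $z\colon\Dbar\to\PP^1$. That subgroup is $\mu_{2e(s)}/\{\pm1\}$. Finally, the stabilizer of $I_L\cap D_s$ in $\Delta$ has order $r(L)\,e(s)$.
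\end{proof}

For trivial $\cP$, the dual graph is thus complete bipartite. If there are $v$ vertical components, the toric rank of the Jacobian is $(v-1)(S_p-1)$. Here $S_p=g(X_0(p))+1$ is the number of supersingular $j$-invariants, so that
\begin{equation}\label{Sp}
S_p-1=\frac{p-13}{12},\ \ \frac{p-5}{12},\ \ \frac{p-7}{12},\ \ \frac{p+1}{12}\qquad\text{for } p\equiv1,\ 5,\ 7,\ 11 \bmod 12 .
\end{equation}

\section{Non-split Cartan curves}\label{secns}

\subsection{Orbits and invariants}

The following computation serves for split and non-split groups alike. Choose $d\in\F_p^*$ and identify $\F_p^2$ with the algebra $\F_p[\tau]/(\tau^2-d)$, whose norm is $q(a,b)=a^2-db^2$. The units of this algebra form a Cartan subgroup: it is $\Gamma_\ns(p)$ if $d$ is a non-square, and $\Gamma_\spl(p)$ if $d$ is a square. The determinant on it is $q$, which is onto $\F_p^*$, so there is only one piece. The normalizer, $\Gamma_\ns^+(p)$ or $\Gamma_\spl^+(p)$, is obtained by adjoining the conjugation $v\mapsto\overline v$, of determinant $-1$.

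Let $\Gamma\subset\Gamma^+$ be the intersections of the Cartan subgroup and of its normalizer with $\SL_2(\F_p)$. Then $\Gamma$ preserves $q$. The elements of $\Gamma^+\setminus\Gamma$ are the maps $v\mapsto\gamma\overline v$ with $q(\gamma)=-1$, and they change $q$ into $-q$.

\begin{lem}\label{cartan}
{\rm (i)} The non-isotropic lines of $\F_p^2$ form two $\Gamma$-orbits, with $r(L)=1$. If $p\equiv-1\bmod4$ they merge into one $\Gamma^+$-orbit, with $r(L)=1$. If $p\equiv1\bmod4$ each is a $\Gamma^+$-orbit, with $r(L)=2$.

{\rm (ii)} Let $e\in\{1,2,3\}$ divide $(p+1)/2$. Then $D/\Gamma\mu_{2e}$ has the affine model
\begin{equation}\label{eqC}
U^2=V^{\frac{p+1}{e}}+d .
\end{equation}
The curve $D/\Gamma^+\mu_{2e}$ is a projective line if $e=2$, and otherwise it has the affine model
\begin{equation}\label{eqN}
Y^2=X\bigl(X^{\frac{p+1}{2e}}+d\bigr).
\end{equation}
\end{lem}

\begin{proof}
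(i) The group $\Gamma$ acts simply transitively on the vectors of any given non-zero norm. So the orbit of a non-isotropic line is determined by the square class of $q$ on it, and its stabilizer is $\{\pm1\}$. The elements of $\Gamma^+\setminus\Gamma$ exchange the two classes exactly when $-1$ is a non-square. Otherwise they preserve both orbits, and the stabilizers double.

(ii) Put
\[
V_1=\alpha^2-d\beta^2,\qquad U=\alpha^{p+1}-d\beta^{p+1}.
\]
These are the value of $q$ at $(\alpha,\beta)$, and the value of its bilinear form at $(\alpha,\beta)$ and $(\alpha^p,\beta^p)$. Hence $\Gamma$ fixes both, and $\Gamma^+\setminus\Gamma$ changes both signs. The multiplicativity of the norm gives
\[
V_1^{p+1}=(\alpha^2-d\beta^2)(\alpha^{2p}-d\beta^{2p})=U^2-d\,(\alpha^p\beta-\alpha\beta^p)^2=U^2-d .
\]
By (\ref{kummer}) we have $V_1^{(p+1)/2}=(z^2-d)^{(p+1)/2}/(z^p-z)$. So $V_1$ has a double pole on $D$ above each non-isotropic line, and no other pole. By (i) there are $|\Gamma|$ such lines. Thus $k(D)$ has degree $2|\Gamma|$ over $k(V_1)$ and degree $|\Gamma|$ over $k(U,V_1)$, which is therefore the function field of $D/\Gamma$.

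A scalar $\zeta\in\mu_{2e}$ sends $(U,V_1)$ to $(U,\zeta^2V_1)$, and $V=V_1^e$ gives (\ref{eqC}). On that curve $\Gamma^+/\Gamma$ acts by $(U,V)\mapsto(-U,(-1)^eV)$. For $e=2$ the quotient is the $V$-line. For odd $e$ the invariants $X=V^2$ and $Y=UV$ give (\ref{eqN}).
\end{proof}

\subsection{Semistable models for $\Mbar(\cP,\Gamma_\ns(p))$ and $X_\ns(p)$}

\begin{theo}\label{ns}
{\rm (\cite[Theorems~3.1 and~3.4]{EP})} The curve $\Mbar(\cP,\Gamma_\ns(p))$, which is $X_\ns(p)$ for trivial $\cP$, has a semistable model over $W$ with two vertical parts, both isomorphic to $\Mbar(\cP,\Ig(p)/C_2)_k$. Above each supersingular point $s$ there is one horizontal component, given by (\ref{eqC}) with $e=e(s)$. It meets each vertical part once, with thickness $e(s)$, and there are no other singular points. The Jacobian of $X_\ns(p)$ has toric rank $S_p-1$.
\end{theo}

\begin{proof}
No line is isotropic when $d$ is a non-square. Apply Theorem~\ref{general} and Lemma~\ref{cartan}.
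\end{proof}

\subsection{Semistable models for $\Mbar(\cP,\Gamma_\ns^+(p))$ and $X_\ns^+(p)$}

\begin{theo}\label{nsplus}
{\rm (\cite[Theorems~3.3 and~3.5]{EP})} On the model of Theorem~\ref{ns}, the involution defined by the normalizer preserves each horizontal component, and it exchanges the vertical parts exactly when $p\equiv-1\bmod4$. The quotient is a semistable model over $W$ of $\Mbar(\cP,\Gamma_\ns^+(p))$, which is $X_\ns^+(p)$ for trivial $\cP$.

Above each supersingular point $s$ it has one horizontal component $D_s^+$. This is a projective line if $e(s)=2$, and otherwise it is given by (\ref{eqN}) with $e=e(s)$. The vertical parts and the singular points are as follows.
\begin{itemize}
\item If $p\equiv1\bmod4$, there are two vertical parts, isomorphic to $\Mbar(\cP,\Ig(p)/C_4)_k$. Each meets each $D_s^+$ once, with thickness $2e(s)$.
\item If $p\equiv-1\bmod4$, there is one vertical part, isomorphic to $\Mbar(\cP,\Ig(p)/C_2)_k$. It meets each $D_s^+$ once, with thickness $e(s)$.
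\end{itemize}
The Jacobian of $X_\ns^+(p)$ has toric rank $(p-13)/12$ if $p\equiv1\bmod12$, $(p-5)/12$ if $p\equiv5\bmod12$, and $0$ otherwise.
\end{theo}

\begin{proof}
By construction, the model of Theorem~\ref{general} for $\Gamma^+$ is the quotient by $\Gamma^+/\Gamma$ of the model for~$\Gamma$. The assertions follow from that theorem, Lemma~\ref{cartan} and (\ref{Sp}).
\end{proof}

\begin{coro}
{\rm (\cite[Corollary~3.7]{EP})} Let $p=11$ or $p>13$, and let $n_p$ be the numerator of $(p-1)/12$. The component group of the N\'eron model over $W$ of the Jacobian of $X_\ns^+(p)$ is trivial for $p\equiv-1\bmod4$. For $p\equiv1\bmod4$ it is $(\Z/4n_p\Z)\times(\Z/4\Z)^{S_p-2}$.
\end{coro}

\begin{proof}
The component group is the cokernel of the length pairing on the first homology of the dual graph, where the length of an edge is its thickness \cite[11.5 and 12.5]{Gr}. For $p\equiv-1\bmod4$ the graph is a tree. For $p\equiv1\bmod4$ it consists of $S_p\geq2$ paths between two vertices, of lengths $4e(s)$. As $1728$ is then ordinary, one path has length $4e_0$, with $e_0=1$ or $3$ according as $p\equiv1$ or $5\bmod12$, and all the others have length $4$. The pairing therefore has matrix $4(1+e_0J)$, where $J$ is the all-ones matrix of size $S_p-1$. In the cokernel of $1+e_0J$ all basis vectors become equal, so that cokernel is cyclic, of order $1+e_0(S_p-1)=n_p$. The elementary divisors of the pairing are thus $4,\dots,4,4n_p$.
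\end{proof}

\section{Split Cartan curves}\label{secs}

\begin{theo}
{\rm (\cite[Theorems~4.1--4.4]{EP})} The curves $\Mbar(\cP,\Gamma_\spl(p))$ and $\Mbar(\cP,\Gamma_\spl^+(p))$ have semistable models over $W$. Their special fibres are as in Theorems~\ref{ns} and~\ref{nsplus} respectively, except for additional vertical parts isomorphic to $\Mbar(\cP)_k$. There are two of these for $\Gamma_\spl(p)$, exchanged by the normalizer, and one for $\Gamma_\spl^+(p)$. Each meets the horizontal component above $s$ once, with thickness $e(s)(p-1)/2$.

The Jacobian of $X_\spl(p)$ has toric rank $3(S_p-1)$. That of $X_\spl^+(p)$ has toric rank $2(S_p-1)$ if $p\equiv1\bmod4$, and $S_p-1$ if $p\equiv-1\bmod4$.
\end{theo}

\begin{proof}
Take $d$ to be a square in Lemma~\ref{cartan}. There are now two isotropic lines, fixed by $\Gamma$ and exchanged by $\Gamma^+\setminus\Gamma$. For both groups they have $r(L)=(p-1)/2$, and $\Mbar(\cP,\Ig(p)/C_{p-1})_k=\Mbar(\cP)_k$. We conclude by Theorem~\ref{general}.
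\end{proof}

\section{Exceptional curves}\label{secexc}

\subsection{Equations for the Drinfeld components}

One formula covers all the groups $\Gamma$ of Theorem~\ref{general}. Let $\phi(z)$ generate the field of invariants of $\overline\Gamma$ in $k(z)$. For $R\in\PP^1(k)$, put $\varepsilon(R)=1$ if $R\in\PP^1(\F_p)$, and $\varepsilon(R)=0$ otherwise.

\begin{propo}\label{equation}
Let $e$ divide $(p+1)/2$. Then $D/\Gamma\mu_{2e}$ is birational to the curve
\begin{equation}\label{eqexc}
w^{\frac{p+1}{2e}}=\prod_R\bigl(\phi-\phi(R)\bigr)^{n_R},\qquad
n_R=\frac{\varepsilon(R)+(r(R)-1)\frac{p+1}{2}}{r(R)},
\end{equation}
where $R$ runs through representatives of the $\overline\Gamma$-orbits in $\PP^1(k)$ with $\phi(R)\neq\infty$.
\end{propo}

\begin{proof}
The form $\beta^2\,\mathrm dz=\beta\,\mathrm d\alpha-\alpha\,\mathrm d\beta$ is invariant under $\SL_2(\F_p)$, so $w=(\phi'(z)/\beta^2)^e$ is invariant under $\Gamma\mu_{2e}$. The function field of $D/\mu_{2e}$ is $k(z,w)$, of degree at most $|\overline\Gamma|$ over $k(\phi,w)$. So $k(\phi,w)$ is the function field of $D/\Gamma\mu_{2e}$. By (\ref{kummer}),
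\[
w^{\frac{p+1}{2e}}=(z^p-z)\,\phi'(z)^{\frac{p+1}{2}} .
\]
The right-hand side is $\overline\Gamma$-invariant, hence a rational function of $\phi$. Let $\phi(R)\neq\infty$. As $\phi$ has the tame ramification index $r(R)$ at $R$, the order of $\phi'$ there is $r(R)-1$ if $R\neq\infty$, and $r(R)+1$ if $R=\infty$. In both cases the right-hand side has order $r(R)\,n_R$ at $R$. This gives (\ref{eqexc}), after rescaling~$w$.
\end{proof}

\subsection{$\mathfrak A_4$, $\mathfrak S_4$ and $\mathfrak A_5$}

Let $H$ be the inverse image in $\GL_2(\F_p)$ of a subgroup $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$ of $\mathrm{PGL}_2(\F_p)$, with $p\equiv\pm1\bmod5$ in the last case. We recall some group theory from \cite[Chapter~XI and Feit's appendix]{La}. In the case of $\mathfrak S_4$ with $p\equiv\pm3\bmod8$, one has $\overline\Gamma=\mathfrak A_4$ and $\det H=\F_p^*$, so there is one piece. In all other cases $\overline\Gamma$ is the whole projective image and $\det H$ is the group of squares, so there are two pieces. The group $\overline\Gamma$ has three non-free orbits in $\PP^1(k)$. Their stabilizers have orders $(r_1,r_2,r_3)=(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, according as $\overline\Gamma$ is $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$.

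\begin{theo}
{\rm (cf. \cite[Theorems~5.1--5.3]{EP})} Each piece of $\Mbar(\cP,H)_K$ has a semistable model over $W$ with
\[
\frac{p+1}{|\overline\Gamma|}+\sum_{i\,:\ 2r_i\mid p-1}\Bigl(1-\frac1{r_i}\Bigr)
\]
vertical parts, and with one horizontal component (\ref{eqexc}), where $e=e(s)$, above each supersingular point $s$. Each index $i$ with $2r_i\mid p-1$ contributes one part $\Mbar(\cP,\Ig(p)/C_{2r_i})_k$, which meets the component above $s$ once, with thickness $r_ie(s)$. The remaining parts are copies of $\Mbar(\cP,\Ig(p)/C_2)_k$, and meet it once, with thickness $e(s)$. There are no other singular points.
\end{theo}

\begin{proof}
A point of the $i$th non-free orbit is an eigenline of a matrix in $\Gamma$ whose eigenvalues are primitive $2r_i$th roots of unity. So that orbit lies in $\PP^1(\F_p)$ if and only if $2r_i\mid p-1$. All other orbits in $\PP^1(\F_p)$ are free, which gives their number. Now apply Theorem~\ref{general} and Proposition~\ref{equation}.
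\end{proof}

\begin{rema}
{\rm For $R\in\PP^1(\F_p)$, the exponent $n_R$ is an inverse of $r(R)$ modulo $(p+1)/2$, as in \cite[\S5.1]{EP}. For $\mathfrak A_4$ and $p=13$, a suitable $\phi$ gives the curve $w^7=\phi^5(\phi-1)^5$ found there. We note two differences with the arXiv version of that paper. First, its product runs over $\PP^1(\F_p)$ only, whereas a non-free orbit outside $\PP^1(\F_p)$ also contributes to (\ref{eqexc}); for $\mathfrak A_4$ and $p=103$ this adds one factor, with exponent $26$. Second, for $p\equiv19\bmod24$ the number of $\mathfrak S_4$-orbits in the table of \cite[\S5.3]{EP} should read $(p+29)/24$.}
\end{rema}

\end{document}
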